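\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\T}{\mathsf T}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Hyperplane Cut Ratio in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cut ratio of a norm on $\R^d$ is the fraction of the total red--blue distance that some hyperplane is guaranteed to cut, whenever the red and blue points are in general position. It was known to lie between $1/2-O(1/\sqrt d)$ and $1/2$, and to be at least $1/2-O(1/d)$ for the Euclidean norm. We determine the order of the gap to $1/2$ for the Euclidean norm, for the best norm and for the worst norm.

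Our main theorem is that, for every norm, the cut ratio is at most $1/2-c/d$, where $c>0$ is an absolute constant. Hence it is $1/2-\Theta(1/d)$ for the Euclidean norm and for every norm that embeds in $L_1$, and no norm has a better rate. For $\ell_\infty$ we show that it is $1/2-\Theta(1/\sqrt d)$, the worst rate possible. Among the $\ell_p$ norms, the rate $1/d$ holds exactly when $p\le2$. The hard instances have $O(\log d)$ levels, each of which penalizes the hyperplanes that can cut the level above it well.

We also find the cut ratio for $n$ points of each color. For every norm and all $d\le2n$, it equals $1/2+d^2/(8n^2)+O(d^{-1/3})$.
\end{abstract}

\tableofcontents

\section{Introduction}

How well can one hyperplane separate two colors when distant pairs matter more than close ones? Fix a norm $\|\cdot\|$ on $\R^d$, and draw a red point $X\sim\mu$ and a blue point $Y\sim\nu$ independently. For an affine hyperplane $H$, put
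\[
L=\E\|X-Y\|,\qquad C(H)=\E\big[\|X-Y\|\,\mathbf 1_{\{H\text{ strictly separates }X,Y\}}\big].
\]
The \emph{cut ratio} of a family $\mathcal F$ of pairs of measures is
\[
\alpha(\mathcal F)=\inf_{(\mu,\nu)\in\mathcal F}\ \sup_H\ \frac{C(H)}{L}.
\]
Two families are of interest. The family $\cP^d$ contains the pairs with finite first moments that are in general position (see Section~\ref{sec:cuts}). Its subfamily $\cP^d_n$ contains the pairs that are uniform on $n$ points of each color.

The problem on the line comes from the work of Correa, Cristi, D\"utting, Hajiaghayi, Olkowski and Schewior~\cite{trading} on trading prophets. Correa, Griesbach, Harb, Hommelsheim, Jlibene, Livanos and Solan~\cite{source} solved it, with answer $1/3$, and posed it in every dimension. For $d\ge2$ they prove $1/3\le\alpha(\cP^d)\le1/2$ and
\begin{equation}\label{eq:known}
\alpha(\cP^d)\ge\frac12-\sqrt{\frac2{d-1}}\quad\text{for every norm},\qquad
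\alpha(\cP^d)\ge\frac12-\frac1{2(d-1)}\quad\text{for the Euclidean norm}.
\end{equation}
They also give a Euclidean planar instance with ratio $5/11$. For $d\ge3$ their upper bound is $1/2$. These results leave open whether half of the distance can always be cut once the dimension is large, how large the shortfall is otherwise, and whether the two rates in \eqref{eq:known} reflect a real difference between norms.

\subsection{Our contributions}

\paragraph{Arbitrary norms.}
Our main result answers the first question and gives the optimal universal bound on the shortfall.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every $d\ge1$ and every norm on $\R^d$,
\[
\alpha(\cP^d)\le\frac12-\frac cd.
\]
\end{theorem}

The Euclidean bound in \eqref{eq:known} extends directly to norms that embed isometrically in $L_1$. So Theorem~\ref{thm:main} is sharp for all of them.

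\begin{corollary}\label{cor:L1}
Let $d\ge2$. For the Euclidean norm, for $\ell_p$ with $1\le p\le2$, and more generally for every norm on $\R^d$ that embeds isometrically in $L_1$,
\[
\frac12-\frac1{2(d-1)}\le\alpha(\cP^d)\le\frac12-\frac cd.
\]
\end{corollary}

The construction starts from the fact that a tiny displacement can change the side of a point without changing its distances. Place a red and a blue cloud at the same location in a $k$-dimensional subspace, and displace them slightly out of it in opposite ways. A hyperplane containing the subspace then tends to put nearby red--blue pairs on opposite sides and distant pairs on the same side. This costs it about $1/k$. A hyperplane transverse to the subspace, however, gains about $1/k$.

We offset that gain with a second level of clouds, in a subspace of dimension $k/q$ for a large constant $q$. Its displacements lie in the first subspace, so the transverse hyperplanes lose on it. The loss is of order $q/k$, and therefore this level can be much lighter than the first. After $O(\log d)$ levels we reach a line, where four points suffice. The weights form a geometric series, which is why no factor depending on $d$ is lost. We call this structure a \emph{ladder}. For a general norm, the clouds are Gaussian and their covariances are chosen by a single variational problem.

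\paragraph{The $\ell_p$ norms.}
Ladders built from Hadamard matrices show that the norm affects the rate.

\begin{theorem}\label{thm:lp}
There is an absolute constant $c>0$ such that, for every $d\ge1$ and $2\le p\le\infty$, the $\ell_p$ norm satisfies
\[
\alpha(\cP^d)\le\frac12-c\,d^{-1/2-1/p}.
\]
In particular, by \eqref{eq:known}, $\alpha(\cP^d)=1/2-\Theta(1/\sqrt d)$ for $\ell_\infty$.
\end{theorem}

The cut ratio is continuous in the norm, since distorting all distances by a factor at most $1+\varepsilon$ changes it by at most that factor. Norms on $\R^d$ form a convex set. Hence the possible values of $1/2-\alpha(\cP^d)$ form an interval, whose endpoints are $\Theta(1/d)$ and $\Theta(1/\sqrt d)$.

\paragraph{Finite configurations.}
When the number of points is comparable to the dimension, a hyperplane can do better than $1/2$. We determine by how much, and the answer does not depend on the norm.

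\begin{theorem}\label{thm:finite}
Uniformly over all $n,d\ge1$ and all norms on $\R^d$,
\[
\alpha(\cP^d_n)=\frac12+\frac12\min\Big\{1,\frac d{2n}\Big\}^2+O(d^{-1/3}).
\]
\end{theorem}

If $d\to\infty$ and $d/(2n)\to x\in[0,1]$, the ratio thus tends to $(1+x^2)/2$. The lower bound on $\alpha(\cP_n^d)$ in \cite{source} tends to $1/(3-2x)$. For $d=n$, these values are $5/8$ and $1/2$.

Table~\ref{tab:results} collects the bounds. Our constant $c$ is very small, and we do not improve on $5/11$ in the Euclidean plane. The exact value of $\alpha(\cP^d)$ for fixed $d\ge2$ remains open, as does the exponent for $2<p<\infty$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Norm & $1/2-\alpha(\cP^d)$ in \cite{source}, for $d\ge3$ & With this paper\\
\midrule
Any norm & between $0$ and $O(d^{-1/2})$ & between $\Omega(d^{-1})$ and $O(d^{-1/2})$, both attained\\
Euclidean & between $0$ and $O(d^{-1})$ & $\Theta(d^{-1})$\\
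$\ell_p$, $1\le p<2$ & between $0$ and $O(d^{-1/2})$ & $\Theta(d^{-1})$\\
$\ell_p$, $2<p<\infty$ & between $0$ and $O(d^{-1/2})$ & between $\Omega(d^{-1/2-1/p})$ and $O(d^{-1/2})$\\
$\ell_\infty$ & between $0$ and $O(d^{-1/2})$ & $\Theta(d^{-1/2})$\\
\bottomrule
\end{tabular}
\caption{The gap between the cut ratio and $1/2$.}\label{tab:results}
\end{table}

\subsection{Applications and related work}

\paragraph{Decision trees.}
In \cite{source}, the cut ratio bounds the progress of one split in a variant of the Max-Cut decision trees of Bodine and Hochbaum~\cite{bh}. It is also shown there that $\alpha(\cP^d)=\inf_n\alpha(\cP^d_n)$. Our upper bounds therefore hold for finite unweighted data sets in general position. Whatever the norm, some data set admits no split that halves the total distance between differently labeled observations.

\paragraph{Earlier constructions.}
The four points at the foot of a ladder are a variant of the one-dimensional examples in \cite{trading,source}. The planar example of \cite{source} already uses displacements that are invisible to the metric. Passing a hyperplane through a chosen set and then perturbing it, as in our lower bound for $\cP^d_n$, also comes from \cite{source}. We combine this with Forster's theorem~\cite{forster} and random hyperplane rounding~\cite{gw}.

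\paragraph{Convex geometry.}
Our variational problem extends the one that defines the $\ell$-position of Figiel and Tomczak-Jaegermann~\cite{ftj}. For the general principle that extremal positions satisfy isotropy conditions, see Giannopoulos and Milman~\cite{gm}. We also use Milman's theorem on Lipschitz functions~\cite{ms}, Stein's integration by parts~\cite{stein}, and the polynomial evaluation map behind Reed--Solomon codes. The comparison of signs with linear functions in Section~\ref{sec:lp} is in the spirit of the rounding arguments of Alon and Naor~\cite{an}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results we use. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:upper} introduces ladders and proves Theorem~\ref{thm:lp} and the upper bound of Theorem~\ref{thm:finite}. Section~\ref{sec:general} proves Theorem~\ref{thm:main}.

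\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the norm that measures distances.

\subsection{Measures and hyperplane cuts}\label{sec:cuts}

A pair $(\mu,\nu)$ of probability measures with finite first moments belongs to $\cP^d$ if three conditions hold: the two measures have no common atom, any $d+1$ or fewer atoms are affinely independent, and the non-atomic parts vanish on all hyperplanes. Absolutely continuous pairs qualify. The ratio $C(H)/L$ does not change when $\mu$ or $\nu$ is multiplied by a constant, so we may use finite measures.

Let $\sigma$ be the sign of an affine function that defines $H$. If $H$ has no mass, then
\begin{equation}\label{eq:Q}
\frac{C(H)}L=\frac12-\frac{Q(H)}{2L},\qquad\text{where}\quad Q(H)=\iint\|x-y\|\,\sigma(x)\sigma(y)\,d\mu(x)\,d\nu(y).
\end{equation}
To bound the cut ratio from above, we must make $Q(H)$ positive for all $H$ at once.

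\subsection{Results used}

The first result is Milman's theorem. The usual statement is for large $k$. For bounded $k$, take the line through a maximizer of $F$.

\begin{lemma}[{\cite[Chapter 2]{ms}}]\label{lem:milman}
For all $\ell,\varepsilon>0$ there is $c>0$ with the following property. If $F$ is an even $\ell$-Lipschitz function on $S^{k-1}$ with mean $\bar F$, then $F\ge\bar F-\varepsilon$ on the unit sphere of some subspace of dimension at least $ck$.
\end{lemma}

\begin{lemma}[Forster~\cite{forster}]\label{lem:forster}
Let $v_1,\dots,v_N\in\R^m$, with $N\ge m$, be such that any $m$ of them are linearly independent. There is an invertible linear map $T$ for which the unit vectors $w_j=Tv_j/|Tv_j|$ satisfy $\sum_jw_jw_j^\T=(N/m)I$.
\end{lemma}

We need two standard facts about a centered Gaussian vector $G$. By Jensen's inequality, the expectation of a convex function of $G$ cannot decrease when the covariance increases in the positive semidefinite order. Also, $\E\|G\|^3$ is at most an absolute constant times $(\E\|G\|)^3$, for every norm~\cite[Chapter 3]{lt}.

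\subsection{Gaussian smoothing}

Let $\gamma$ be the standard normal density, and let $\Psi(y)=\int\sgn(y+x)\gamma(x)\,dx$. This function is odd, increasing and $1$-Lipschitz. On $[0,\infty)$ it is concave and satisfies
\[
\Psi(1)\min\{1,y\}\le\Psi(y)\le\min\{1,y\}.
\]
For $\rho\ge0$, define
\[
S_\rho(y)=\frac1{\gamma(y)}\int_y^\infty\Psi(\rho x)\gamma(x)\,dx.
\]
This function is even, and $(S_\rho\gamma)'(y)=-\Psi(\rho y)\gamma(y)$. For $y\ge0$ we have $\int_y^\infty\gamma\le\sqrt{\pi/2}\,\gamma(y)$ and $\int_y^\infty x\gamma(x)\,dx=\gamma(y)$. Together with the bounds on $\Psi$, this gives
\begin{equation}\label{eq:S}
0\le S_\rho\le2\min\{1,\rho\},\qquad S_\rho(y)\ge c_b\min\{1,\rho\}\quad\text{for }|y|\le b,
\end{equation}
where $c_b>0$ depends only on $b$.

The Hessian of a convex function is a measure with values in the positive semidefinite matrices. An expectation containing a second derivative means the integral of the remaining factors, times the Gaussian density, against this measure.

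\begin{lemma}\label{lem:stein}
Let $g\in\R^k$ and $g'\in\R^{k'}$ be independent standard Gaussian vectors, and let $v\in\R^k$ and $v'\in\R^{k'}$ be unit vectors. Put $f=\Psi(\rho\,v\cdot g)$, $f'=\Psi(\rho'v'\cdot g')$, $\theta=\min\{1,\rho\}$ and $\theta'=\min\{1,\rho'\}$. Let $\partial_v$ act on $g$ and $\partial'_{v'}$ on $g'$. For convex Lipschitz $F$,
\begin{align}
|\E[F(g)f]|&\le2\theta\,\big(\E(\partial_vF)^2\big)^{1/2},\label{eq:stein1}\\
\E[F(g,g')ff']&=\E\big[\partial_v\partial'_{v'}F\cdot S_\rho(v\cdot g)\,S_{\rho'}(v'\cdot g')\big],\label{eq:stein2}\\
|\E[F(g,g')ff']|&\le4\theta\theta'\big(\E\,\partial_v^2F\cdot\E\,(\partial'_{v'})^2F\big)^{1/2}.\label{eq:stein3}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts along $v$ gives $\E[Ff]=\E[\partial_vF\cdot S_\rho(v\cdot g)]$. With \eqref{eq:S}, this implies \eqref{eq:stein1}. A second integration along $v'$ gives \eqref{eq:stein2}. By convexity, $2|\partial_v\partial'_{v'}F|\le a\,\partial_v^2F+a^{-1}(\partial'_{v'})^2F$ as measures, for every $a>0$. Use \eqref{eq:S} and optimize over $a$ to get \eqref{eq:stein3}.
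\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Norms that embed in $L_1$}

This case only requires us to note that the Euclidean argument of \cite{source} applies unchanged.

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:L1}]
By \cite[Section 6]{source}, we may assume that $\mu$ and $\nu$ are absolutely continuous and compactly supported. For such a pair, \cite[Section 3.4]{source} constructs hyperplanes $H_1,\dots,H_{d-1}$ such that every hyperplane $K$ satisfies
\[
\sum_{i=1}^{d-1}\Pr[H_i\text{ and }K\text{ both separate }X,Y]\ge\frac{d-2}2\Pr[K\text{ separates }X,Y].
\]
A norm that embeds in $L_1$ has the form $\|z\|=\int|a\cdot z|\,d\zeta(a)$ for a positive measure $\zeta$. For $\ell_p$ with $1<p\le2$, one can take a multiple of a product of symmetric $p$-stable laws, and for $\ell_1$ the coordinate functionals. Integrate the inequality over $K=\{x:a\cdot x=t\}$ with respect to $dt\,d\zeta(a)$. The hyperplanes separating $x$ from $y$ have measure $\|x-y\|$, so $\sum_iC(H_i)\ge(d-2)L/2$. Now divide by $d-1$.
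\end{proof}

\subsection{Finite configurations}

We choose the sides of almost $d$ points by hand, and use the remaining dimensions to give the other points nearly uncorrelated sides.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:finite}]
If $d\ge2n-1$, the points are affinely independent and the ratio is $1$, which agrees with the formula. So let $d\le2n-2$. Put $m=\lceil d^{2/3}\rceil\le d$, and let $S$ be a uniformly random set of $d+1-m$ of the $2n$ points.

Lift each point $x$ to $(1,x)\in\R^{d+1}$, and project onto the orthogonal complement of the lifts of $S$. This complement has dimension $m$. By general position, any $m$ of the projected points outside $S$ are linearly independent. Let $w_x$, for $x\notin S$, be the unit vectors from Lemma~\ref{lem:forster}.

Draw a standard Gaussian vector $g$ and an independent uniform sign $\omega$. Set $\sigma(x)=\sgn(g\cdot w_x)$ for $x\notin S$. On $S$, set $\sigma=\omega$ at red points and $\sigma=-\omega$ at blue points. Almost surely these signs come from a hyperplane. Indeed, the signs outside $S$ are those of an affine function vanishing on $S$. Since $S$ is affinely independent, we can add a small affine function with the prescribed signs on $S$.

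We bound the expectation of $Q=n^{-2}\sum\|x-y\|\sigma(x)\sigma(y)$, where $x$ is red and $y$ is blue. Pairs with exactly one endpoint in $S$ contribute $0$. Pairs inside $S$ contribute
\[
-\frac{|S|(|S|-1)}{2n(2n-1)}L\le-\Big(\frac{d-m}{2n}\Big)^2L\le-\Big(\frac d{2n}\Big)^2L+\frac{2m}dL.
\]
For the other pairs, fix $S$. Then
\[
|\E\,\sigma(x)\sigma(y)|=\tfrac2\pi|\arcsin(w_x\cdot w_y)|\le|w_x\cdot w_y|.
\]
For a fixed point $x\notin S$, Lemma~\ref{lem:forster} and Cauchy--Schwarz bound the sum of these quantities over the opposite color by $n\sqrt{2/m}$.

Let $a_x$ be the distance from $x$ to the red centroid. By Jensen's inequality the average of $a_y$ over blue points is at most $L$. By the triangle inequality the average over red points is then at most $2L$. Since $\|x-y\|\le a_x+a_y$, the pairs outside $S$ contribute at most $3\sqrt{2/m}\,L$. Altogether $\E Q/L\le-(d/2n)^2+O(d^{-1/3})$, and \eqref{eq:Q} finishes the proof.
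\end{proof}

\section{Upper Bounds}\label{sec:upper}

We first isolate the properties that the clouds must have, and show that they yield a hard instance. We then verify them for $\ell_p$. The last subsection treats finite configurations and does not use ladders.

\subsection{Ladders}

A \emph{level} consists of a red random vector $(X,\phi)$ and a blue random vector $(Y,\psi)$ in $\R^d\times\R^r$. Each is symmetric about the origin and has a finite first moment. We call $X,Y$ the \emph{positions} and $\phi,\psi$ the \emph{labels}. The red and blue \emph{patterns} with parameter $(w,v)\in\R^d\times\R^r$ are
\[
f=\Psi(w\cdot X+v\cdot\phi)\qquad\text{and}\qquad f'=\Psi(w\cdot Y+v\cdot\psi).
\]
Their \emph{amplitude} $\theta$ is $\min\{1,|v|\}$ if $w=0$, and $1$ otherwise. Patterns have mean zero. Red and blue vectors in the same expectation are always independent.

Fix an integer $A\ge1$, an even integer $M\ge2$ and a number $R\ge1$. We will use levels $s=1,\dots,J$, with $M$ copies of each placed along a line. A \emph{site} is a pair $i=(s,a)$ with $1\le a\le M$, and its coordinate on the line is
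\[
t_i=(M+a)D_s,\qquad\text{where }D_s=100^sR.
\]
For distinct sites $i,j$ of levels $s,s'$,
\begin{equation}\label{eq:spacing}
|t_i-t_j|\ge D_{\max\{s,s'\}},\qquad t_i-21R\ge D_s.
\end{equation}

\begin{definition}\label{def:ladder}
An \emph{$(A,M,R)$-ladder} consists of a vector $e$ with $\|e\|=1$, subspaces $\R^d=W_0\supseteq W_1\supseteq\dots\supseteq W_J=\R e$ with $J\ge1$, levels $(X_s,\phi_s),(Y_s,\psi_s)$ in $W_s\times\R^{r_s}$, and numbers $\lambda_s>0$, such that the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item $\E\|X_s\|\le1$, $\E\|Y_s\|\le1$, $\dim W_{s-1}\le Mr_s/2$, and $\lambda_{s+1}\ge10^6A\lambda_s$ for $s<J$.
\item If $f,f'$ are the red and blue patterns of level $s$ with the same parameter $(0,v)$, then
\[
\E[\|X_s-Y_s\|ff']\ge\lambda_s\min\{1,|v|\}^2.
\]
\item All red and blue patterns $f,f'$ of level $s$ satisfy $|\E[\|X_s-Y_s\|ff']|\le A\lambda_s$.
\item Let $i\ne j$ be sites of levels $s,s'$. A red pattern $f$ of level $s$ and a blue pattern $f'$ of level $s'$, with amplitudes $\theta,\theta'$, satisfy
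\[
\big|\E[\|(t_i-t_j)e+X_s-Y_{s'}\|ff']\big|\le\frac{2^{-\max\{s,s'\}}}{4M}\sqrt{\lambda_s\lambda_{s'}}\;\theta\theta'.
\]
\item There are numbers $\kappa_s\ge0$ with $\sum_s\kappa_s^2\le R/(10M)$ such that, for every site $i$ of level $s$, every $\tau\in\{\pm1,\pm21\}$ and every red pattern $f$ of level $s$ with amplitude $\theta$,
\[
\big|\E[\|(t_i-\tau R)e+X_s\|f]\big|\le\kappa_s\sqrt{\lambda_s}\;\theta.
\]
The same holds for $Y_s$ and blue patterns.
\end{enumerate}
\end{definition}

Condition (L2) says that a hyperplane loses on a level if it sees only the labels. Condition (L3) limits its gain if it sees the positions. Conditions (L4) and (L5) say that different parts of the instance barely interact.

\subsection{From a ladder to a hard instance}

\begin{proposition}\label{prp:ladder}
If a norm on $\R^d$ admits an $(A,M,R)$-ladder, then $\alpha(\cP^d)\le1/2-c\lambda_1$, where $c>0$ depends only on $M$ and $R$.
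\end{proposition}

\begin{proof}
Let $P_s$ be the orthogonal projection onto $W_s$.

\medskip\noindent\emph{Encoding the labels.}
Fix $s$. By (L1), there are linear maps $K_1,\dots,K_{M/2}:\R^{r_s}\to W_{s-1}$ whose images span $W_{s-1}$. For the site $i=(s,a)$, put $T_i=\sum_la^{l-1}K_l$. If $P_{s-1}u\ne0$, then $T_{(s,a)}^\T u$ is a non-zero vector polynomial in $a$ of degree less than $M/2$. It therefore vanishes for fewer than $M/2$ values of $a$. By compactness there is $c_T>0$ such that, for all $s$ and $u$,
\begin{equation}\label{eq:code}
|T_i^\T u|\ge c_T|P_{s-1}u|\quad\text{for at least $M/2$ sites $i$ of level $s$.}
\end{equation}

\noindent\emph{The instance.}
Let $\varepsilon>0$ be small, let $\eta_s=\varepsilon^{3s}$ for $0\le s\le J+1$, and let $Z$ be an independent standard Gaussian vector in $\R^d$. Put $m_s=200^{-s-1}M^{-2}$. At each site $i$ of level $s$, place red mass $m_s$ and blue mass $m_s$, distributed as
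\[
t_ie+X_s+\varepsilon T_i\phi_s+\eta_sZ\qquad\text{and}\qquad t_ie+Y_s+\varepsilon T_i\psi_s+\eta_sZ,
\]
respectively. We add a \emph{base} of four components, distributed as $\tau R(e+\eta_{J+1}Z)$. The components $\tau=-1$ and $\tau=21$ are red, and $\tau=1$ and $\tau=-21$ are blue. Those with $|\tau|=1$ have mass $1$, and the other two have mass $1/10$. Both measures are absolutely continuous and have finite first moments.

In this proof, $O(\cdot)$ and $o(1)$ refer to $\varepsilon\to0$ with the ladder fixed, and are uniform over hyperplanes. When we compute a \emph{distance}, we drop the label and noise terms. This changes $L$ and $Q(H)$ by $O(\varepsilon)$.

The pairs within the base contribute $(2+2+2+0.42)R$ to $L$. In each color, the base has mass $1.1$ and first moment $3.1R$. The sites have total mass at most $0.005$, and total first moment at most $\sum_sMm_s(2MD_s+1)\le0.015R$. By the triangle inequality,
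\begin{equation}\label{eq:light}
\text{the pairs with an endpoint outside the base contribute at most $R/8$ to $L$.}
\end{equation}
In particular, $L\le7R$ for small $\varepsilon$.

Fix a hyperplane $H=\{x:u_0+u\cdot x=0\}$ with $|u|=1$. The red and blue noises are independent, so we may average each sign over its noise. The sign of a red point at site $i$ becomes
\begin{equation}\label{eq:sign}
\Psi\Big(\frac{u_0+t_i\,u\cdot e}{\eta_s}+\frac{u\cdot X_s}{\eta_s}+v_i\cdot\phi_s\Big),\qquad v_i=\frac{\varepsilon\,T_i^\T u}{\eta_s}.
\end{equation}
The sign of a blue point has the same form, with $(Y_s,\psi_s)$ and the same $v_i$.

\medskip\noindent\emph{The base.}
The averaged sign of component $\tau$ is
\[
y_\tau=\Psi\big(a/|\tau|+b\sgn\tau\big),\qquad a=\frac{u_0}{R\eta_{J+1}},\quad b=\frac{u\cdot e}{\eta_{J+1}}.
\]
Put $\theta_*=\Psi(|a|+|b|)$, so that $|y_\tau|\le\theta_*$. The pairs within the base contribute
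\[
Q_*=R\big(2y_1y_{-1}+2y_{21}y_1+2y_{-21}y_{-1}+0.42\,y_{21}y_{-21}\big)
\]
to $Q(H)$. We claim that
\begin{equation}\label{eq:base}
Q_*\ge R\theta_*^2/2.
\end{equation}
Negating $(a,b)$ negates every $y_\tau$, and negating $b$ exchanges $y_\tau$ with $y_{-\tau}$. So we may assume $a,b\ge0$, and then $y_1=\theta_*$. The sums $y_{21}+y_{-21}$ and $y_1+y_{-1}$ are non-negative. Also $y_{21}-y_{-21}\ge y_1-y_{-1}\ge0$, because the Gaussian measure of an interval of length $2b$ grows as its center moves from $a$ to $a/21$. Thus
\[
2y_{21}y_1+2y_{-21}y_{-1}=(y_{21}+y_{-21})(y_1+y_{-1})+(y_{21}-y_{-21})(y_1-y_{-1})\ge(y_1-y_{-1})^2.
\]
It follows that $Q_*/R\ge y_1^2+y_{-1}^2-0.42\,\theta_*^2$, which proves \eqref{eq:base}.

\medskip\noindent\emph{The critical level.}
For $0\le s\le J$, put $N_s=|u_0|+|P_su|$, and call $s$ \emph{exposed} if $N_s>\varepsilon\eta_s$. The index $0$ is exposed, since $N_0\ge1$. Let $s^*-1$ be the largest exposed index. With $\Lambda_s=m_s^2\lambda_s$, we will show that
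\begin{equation}\label{eq:goal}
Q(H)\ge M\Lambda_1/8-o(1).
\end{equation}
By \eqref{eq:Q} and $L\le7R$, letting $\varepsilon\to0$ then gives $\alpha(\cP^d)\le1/2-M\Lambda_1/(112R)$, as required.

Suppose first that $s^*=J+1$. Then $N_J/\eta_{J+1}>\varepsilon^{-2}$, so $\theta_*=1-o(1)$. By \eqref{eq:light} and \eqref{eq:base}, $Q(H)\ge3R/8-o(1)$. This implies \eqref{eq:goal}, because $\lambda_1\le2$ by (L1) and (L2).

Now suppose that $s^*\le J$. Since $N_J\le\varepsilon\eta_J$, the first term inside \eqref{eq:sign} is $O(\varepsilon)$ at every site, and we delete it. For $s\ge s^*$, the second term has absolute value at most $\varepsilon|X_s|$, and we delete it too. We do the same for blue points. A red sign changes by at most $\min\{2,O(\varepsilon)(1+|X_s|)\}$, and similarly for blue. By dominated convergence, $Q(H)$ changes by $o(1)$.

Every site now carries a red and a blue pattern. If $i$ has level $s\ge s^*$, both have parameter $(0,v_i)$, and we put $\theta_i=\min\{1,|v_i|\}$. For the other sites put $\theta_i=1$. Let $x_i=\sqrt{\Lambda_s}\,\theta_i$, and split $\sum_ix_i^2$ into the part $\Sigma_\ge$ from levels $s\ge s^*$ and the part $\Sigma_<$ from levels $s<s^*$. There are three contributions to $Q(H)$ besides $Q_*$.
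\begin{itemize}
\item By (L2) and (L3), the pairs within single sites contribute at least $\Sigma_\ge-A\Sigma_<$.
\item The coefficients $2^{-\max\{s,s'\}}/(4M)$ in (L4) form a symmetric matrix, indexed by sites, with row sums at most $1/4$. So the pairs in different sites contribute at least $-\frac14\sum_ix_i^2$.
\item By (L5), the pairs between the base and the sites contribute at least
\[
-2.2\,\theta_*\sum_{i=(s,a)}\kappa_sx_i\ge-\frac14\sum_ix_i^2-4.84\,M\theta_*^2\sum_s\kappa_s^2\ge-\frac14\sum_ix_i^2-\frac{R\theta_*^2}2.
\]
\end{itemize}
Adding these to \eqref{eq:base} gives
\[
Q(H)\ge\tfrac12\Sigma_\ge-\big(A+\tfrac12\big)\Sigma_<-o(1).
\]
The index $s^*-1$ is exposed and $s^*$ is not, so
\[
|P_{s^*-1}u|\ge\varepsilon\eta_{s^*-1}-\varepsilon\eta_{s^*}\ge\varepsilon\eta_{s^*-1}/2.
\]
By \eqref{eq:code}, at least $M/2$ sites of level $s^*$ have $|v_i|\ge c_T/(2\varepsilon)\ge1$. Hence $\Sigma_\ge\ge M\Lambda_{s^*}/2$. By (L1), $\Lambda_{s+1}\ge25A\Lambda_s$, so $\Sigma_<\le M\Lambda_{s^*}/(25A-1)$. Therefore
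\[
Q(H)\ge\big(\tfrac14-\tfrac1{16}\big)M\Lambda_{s^*}-o(1),
\]
which proves \eqref{eq:goal}.
\end{proof}

\paragraph{Choice of dimensions.}
Both of our ladders use the same dimensions. Given $A$, let $q\ge(10^6A)^2$ be a power of two, and let $M=4qA$. Let $J$ be the largest integer with $1+q+\dots+q^{J-1}\le d$, and put $k_s=q^{J-s}$. Then $k_1\le d\le2qk_1$. We will choose subspaces $V_s$ of dimension $k_s$, with $V_J=\R e$, and put $W_s=V_s+\dots+V_J$ for $s\ge1$. Thus $\dim W_{s-1}\le2qk_s$. The last two requirements of (L1) then hold whenever
\begin{equation}\label{eq:dims}
r_s\ge k_s/A\qquad\text{and}\qquad\lambda_s=c_0k_s^{-\vartheta}\quad\text{for fixed }c_0>0\text{ and }\vartheta\ge1/2.
\end{equation}
In both ladders, $c_0$ and $A$ will be absolute constants that do not depend on $q$, $M$ or $R$. We choose $R$ last.

\subsection{The $\ell_p$ norms}\label{sec:lp}

In this subsection, $\langle\cdot,\cdot\rangle$, $\|\cdot\|_{L_1}$ and $\|\cdot\|_{L_2}$ refer to the uniform probability measure on $\{1,\dots,k\}$, and $\Psi$ acts coordinatewise. The next lemma supplies the labels.

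\begin{lemma}\label{lem:flat}
There is an absolute constant $c_1>0$ such that, for every orthogonal $k\times k$ matrix $U$, some subspace $E$ of dimension at least $c_1k$ satisfies
\[
\langle\Psi(Uz),U\Psi(z)\rangle\ge c_1\min\{1,\|z\|_{L_2}\}^2\qquad\text{for all }z\in E.
\]
\end{lemma}

\begin{proof}
On the unit sphere of $L_2$, the function $\|z\|_{L_1}+\|Uz\|_{L_1}$ is $2$-Lipschitz and has mean at least $2\sqrt{2/\pi}>3/2$. By Lemma~\ref{lem:milman}, there is a subspace $E$ of proportional dimension on which
\begin{equation}\label{eq:flat}
\|z\|_{L_1}+\|Uz\|_{L_1}\ge\tfrac32\|z\|_{L_2}.
\end{equation}

Let $z\ne0$ and $f=\Psi(z)$. Both $|f_j|$ and $|z_j|/|f_j|$ increase with $|z_j|$. Chebyshev's sum inequality with weights $|f_j|$ gives
\[
\langle f,z\rangle\ge\frac{\|f\|_{L_2}^2}{\|f\|_{L_1}}\|z\|_{L_1}\ge\|f\|_{L_2}\|z\|_{L_1}.
\]
Apply this to $z\in E$ and to $Uz$. By \eqref{eq:flat}, the angles $a$ and $b$ that $U\Psi(z)$ and $\Psi(Uz)$ make with $Uz$ satisfy $\cos a+\cos b\ge3/2$. The angle between these two vectors thus has cosine at least
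\[
\cos a\cos b-\sin a\sin b\ge\tfrac12(\cos a+\cos b)^2-1\ge\tfrac18.
\]
Finally, \eqref{eq:flat} gives $\|z\|_{L_1}\ge\|z\|_{L_2}/2$. By the Paley--Zygmund inequality, at least a $1/16$ fraction of the coordinates have $|z_j|\ge\|z\|_{L_2}/4$. So $\|\Psi(z)\|_{L_2}\ge\frac14\Psi(\|z\|_{L_2}/4)$, and the same holds for $Uz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let the $V_s$ be disjoint blocks of coordinates, and let $e$ be the coordinate vector spanning $V_J$. Fix a level, and write $k=k_s$ and $\delta=k^{-1/p}$. Let $(h_{jl})$ be a Hadamard matrix of order $k$, and let $U=(h_{jl})/\sqrt k$.

Draw independent uniform indices $j,l$ and uniform signs $\omega,\omega'$. The red position $X_s$ is $\omega\delta$ times row $j$ of the Hadamard matrix, placed in $V_s$. The blue position $Y_s$ is $\omega'$ times the $l$-th coordinate vector of $V_s$. Both have norm $1$. Let $v\mapsto z(v)$ be a linear isometry from $\R^{r_s}$ onto the subspace $(E,\|\cdot\|_{L_2})$ of Lemma~\ref{lem:flat}. Define the labels by
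\[
v\cdot\phi_s=-\omega\,(Uz(v))_j,\qquad v\cdot\psi_s=\omega'z(v)_l.
\]
A red pattern has the form $\omega f_j$ and a blue pattern the form $\omega'f'_l$. The $L_2$ norms of the vectors $f,f'\in\R^k$ are at most the respective amplitudes.

Suppose that $s<J$ or $t=0$. Let $\beta\le1$ be the $\ell_p$ norm of $k-1$ entries equal to $\delta$, and let $n_t(y)=\|(t,\beta,y)\|_p$. With $\chi=\omega\omega'h_{jl}\in\{\pm1\}$, we have $\|te+X_s-Y_s\|=n_t(1-\chi\delta)$. This is a constant minus $b(t)\chi$, where $b(t)=\frac12(n_t(1+\delta)-n_t(1-\delta))$. Hence
\begin{equation}\label{eq:had}
\E\big[\|te+X_s-Y_s\|\cdot\omega f_j\cdot\omega'f'_l\big]=-b(t)\,k^{-1/2}\langle f,Uf'\rangle.
\end{equation}
For $p<\infty$ and $y>0$, the derivative of $n_t$ is $(y/n_t(y))^{p-1}\in[0,1]$. It is at least $1/2$ if $t=0$ and $y\ge1$. It is at most $2/|t|$ if $y\le2\le|t|$, because $p\ge2$. Thus
\[
\delta/4\le b(0)\le\delta,\qquad0\le b(t)\le2\delta/|t|\quad\text{for }|t|\ge2.
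\]
These bounds persist for $p=\infty$ by continuity.

Put $c_0=c_1/4$ and $\lambda_s=c_0k_s^{-1/2-1/p}$, and fix an integer $A\ge1/c_0$. Then \eqref{eq:dims} holds, and so does (L1). Lemma~\ref{lem:flat} and \eqref{eq:had} with $t=0$ give (L2) and (L3).

For two sites of the same level $s<J$, \eqref{eq:had} and \eqref{eq:spacing} give (L4) once $R\ge8M/c_0$. For two sites of level $J$, the distance is a red term plus a blue term. For sites of different levels, it does not depend on the point whose level is less than $J$. In both cases the expectation in (L4) vanishes, as patterns have mean zero.

In (L5), the distance is constant when $s<J$, so we take $\kappa_s=0$. When $s=J$ it is a constant plus or minus $1$, so we take $\kappa_J=c_0^{-1/2}$. The condition holds for $R=10M/c_0$. Since $\lambda_1\ge c_0d^{-1/2-1/p}$, Proposition~\ref{prp:ladder} proves the theorem.
\end{proof}

\subsection{Finite configurations}

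Here the colors alternate along a moment curve, which is bent so that almost all distances are nearly equal.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:finite}]
We may assume that $d$ is large and that $d\le2n-2$. Let $k=\lceil d^{1/3}\rceil$. By a volume comparison, the unit ball contains $2^d$ points with mutual distances in $[1/2,2]$. Divide this interval into $k$ equal parts, and color each pair by the part containing its distance. The $k$-color Ramsey number of a $k$-clique is at most $k^{k^2}\le2^d$. After rescaling, we obtain points $y_1,\dots,y_k$ with mutual distances in $[1,1+4/k]$.

Choose a polynomial curve $\Gamma:\R\to\R^d$ of degree at most $d$ with $\Gamma(j)=y_j$ for all $j$. Perturb it so that the coefficients of $t,\dots,t^d$ are linearly independent and $\|\Gamma(j)-y_j\|<1/k$. The curve is now an invertible affine image of the moment curve. Distinct points on it are in general position, and it meets each hyperplane at most $d$ times.

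Place $2n$ points on $\Gamma$ with alternating colors. For each $j$, give $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ points of each color a parameter so close to $j$ that they lie within $1/k$ of $y_j$. All but a $2/k$ fraction of the red--blue pairs are at distance $1+O(1/k)$, and the remaining distances are at most $2/k$.

It suffices to consider hyperplanes avoiding the points, since a small shift preserves all strictly separated pairs. Let $a$ and $b$ be the average red and blue signs. Then $L=1+O(1/k)$ and $Q(H)=ab+O(1/k)$. The signs form at most $d+1$ runs along the curve, and in each run the two color counts differ by at most one. So $|a-b|\le(d+1)/n$, and
\[
ab\ge-\frac{(a-b)^2}4\ge-\Big(\frac{d+1}{2n}\Big)^2=-\Big(\frac d{2n}\Big)^2-O(1/d).
\]
The bound follows from \eqref{eq:Q}.
\end{proof}

\section{Upper Bound for Arbitrary Norms}\label{sec:general}

We now construct a ladder with $\lambda_s=c_0/k_s$ for any norm. Its positions are $X_s=B_sg$ and $Y_s=B_sg'$, where $g,g'$ are standard Gaussian vectors in $\R^{k_s}$ and $B_s:\R^{k_s}\to V_s$ is linear. By Lemma~\ref{lem:stein}, the interactions between patterns are controlled by averaged second derivatives of the norm. We choose first the line $\R e$, then the maps $B_s$, and finally the labels.

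\subsection{Choosing the line}

For $s<J$, let $V_s$ be any subspace of dimension $k_s$. Once $V_s$ is fixed, let $B_s^0:\R^{k_s}\to V_s$ maximize $|\det B|$ subject to $\E\|Bg\|\le1$. Determinants are taken in any fixed basis of $V_s$. For $s=J$, where $V_J=\R e$, this means $B_J^0g=\pm\sqrt{\pi/2}\,g\,e$.

We need a direction in which the norm is nearly flat at all the scales $D_l$, as seen by all of these Gaussians. A random direction works. We will repeatedly use that $t\mapsto\|te+x\|-t$ is non-increasing when $\|e\|=1$.

\begin{lemma}\label{lem:line}
There is a vector $e$ with $\|e\|=1$ such that
\[
\E\|D_le+2B_s^0g\|-D_l\le20\cdot8^{-l}/R\qquad\text{for all }1\le s\le l\le J.
\]
\end{lemma}

\begin{proof}
For $s=J$, the left side is at most $\sqrt{D_J^2+2\pi}-D_J\le\pi/D_J$, whatever $e$ is. So assume $J\ge2$, and consider $s<J$.

Let $\xi=\sum_{s<J}2^{-s}B_s^0g_s$, with independent standard Gaussian vectors $g_s$. Then $\E\|\xi\|\le1$. For $t>0$, the covariance of $t\xi+2B_s^0g$ is at most $t^2+4^{s+1}$ times that of $\xi$. With $t=D_l/4$, the non-negative function
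\[
Z_{s,l}(\xi)=\E_g\|t\xi+2B_s^0g\|-t\|\xi\|
\]
therefore has mean at most $\sqrt{t^2+4^{s+1}}-t\le8\cdot25^{-l}/R$. By Markov's inequality, the probability that some $Z_{s,l}$ exceeds $20\cdot8^{-l}/R$ is at most $\frac25\sum_ll(8/25)^l<1/2$. Also $\Pr[\|\xi\|>4]\le1/4$. Choose $\xi\ne0$ outside both events, and put $e=\xi/\|\xi\|$. Since $t\|\xi\|\le D_l$, monotonicity gives the claim.
\end{proof}

\subsection{Choosing the covariances}

Let $\varphi$ be a linear functional with $\varphi(e)=1$ and $|\varphi(x)|\le\|x\|$ for all $x$. Let $\cK_s$ be the compact set of linear maps $B:\R^{k_s}\to V_s$ satisfying
\[
\E\|Bg\|\le1,\qquad\E\,\varphi(Bg)^2\le2\cdot4^{-k_s},\qquad\E\|D_le+2Bg\|-D_l\le20\cdot8^{-l}/R\quad(s\le l\le J).
\]
Each condition bounds the mean of a convex function of $Bg$. Hence $\cK_s$ is closed under composing $B$ on the right with a Euclidean contraction.

We have $\varphi(B_s^0g)=z\cdot g$ for a vector $z$ with $|z|^2\le\pi/2$. Contract the direction of $z$ (any direction, if $z=0$) by the factor $2^{-k_s}$. By Lemma~\ref{lem:line}, this gives a map
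\begin{equation}\label{eq:B1}
B_s^1\in\cK_s\qquad\text{with}\qquad|\det B_s^1|=2^{-k_s}|\det B_s^0|.
\end{equation}

For $(B_s)\in\prod_s\cK_s$ we define three kinds of \emph{terms}. Each is a convex function of one or two independent Gaussian vectors, and each has non-negative mean.

\begin{enumerate}[label=(\alph*)]
\item For each level, let $F_s(g,g')=\|B_sg-B_sg'\|$. Its mean is at most $2$.

\item For each ordered pair of distinct sites $i,j$, of levels $s,s'$ with $l=\max\{s,s'\}$, let
\[
F_{ij}(g,g')=\frac{2^lR}{20M^2}\Big(\|(t_i-t_j)e+B_sg-B_{s'}g'\|-|t_i-t_j|\Big).
\]
By convexity, $\|te+x-y\|\le\frac12\|te+2x\|+\frac12\|te-2y\|$. Together with \eqref{eq:spacing}, monotonicity and the definition of $\cK_s$, this gives $\E F_{ij}\le4^{-l}/M^2$. At most $2lM^2$ pairs have a given $l$. So the means of all these terms add up to at most $\sum_l2l\,4^{-l}<1$.

\item For each site $i$, of level $s$, and each $\tau\in\{\pm1,\pm21\}$, let $t=t_i-\tau R\ge D_s$ and
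\[
\Delta_t(x)=\|te+x\|-t-\varphi(x).
\]
This function is convex, and $0\le\Delta_t(x)\le2\|x\|$. For $B\in\cK_s$ we have $\E\Delta_t(Bg)\le20\cdot8^{-s}$, and $\E\Delta_t(Bg)^3$ is bounded by an absolute constant. By Cauchy--Schwarz, $\E\Delta_t^2\le(\E\Delta_t\cdot\E\Delta_t^3)^{1/2}$. So there is an absolute constant $C_1$ with
\[
\E\big[\varphi(Bg)^2+\Delta_t(Bg)^2\big]\le b_s:=C_1(2^{-s}+4^{-k_s}).
\]
The $k_s$ are distinct, so $\sum_sb_s\le2C_1$. Let
\[
F_{i,\tau}(g)=\frac{\varphi(B_sg)^2+\Delta_t(B_sg)^2}{4Mb_s}.
\]
The means of the $4M$ such terms of one level add up to at most $1$.
\end{enumerate}

\begin{lemma}\label{lem:position}
There are maps $B_s\in\cK_s$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\E\|B_sg\|\ge\exp(-5)$ for every $s$.
\item If a term $F$ has a Gaussian argument of level $s$, then $\E\,\partial_v^2F\le1/k_s$ for every unit vector $v\in\R^{k_s}$, where $\partial_v$ acts on that argument.
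\end{enumerate}
\end{lemma}

\begin{proof}
Minimize
\[
\Phi=\sum_{\text{terms }F}\E F-\sum_s\frac1{k_s}\log|\det B_s|
\]
over $\prod_s\cK_s$. A finite minimum exists by compactness, lower semicontinuity and \eqref{eq:B1}.

On the whole feasible set, the terms involving $B_s$ have total mean in $[0,4]$. Replacing only $B_s$ by $B_s^1$ cannot lower $\Phi$. Thus
\[
|\det B_s|\ge\exp(-4k_s)|\det B_s^1|\ge\exp(-5k_s)|\det B_s^0|.
\]
The map $B_s/\E\|B_sg\|$ is a competitor in the definition of $B_s^0$, so (i) follows.

For (ii), replace $B_s$ by $B_s(I-\eta vv^\T)$, which is feasible for small $\eta\ge0$. At $\eta=0$, the determinant part of $\Phi$ has derivative $1/k_s$. Each argument of level $s$ in each term $F$ contributes
\[
-\E[(v\cdot g)\,\partial_vF]=-\E\,\partial_v^2F\le0
\]
to the derivative. The total derivative is non-negative, so each $\E\,\partial_v^2F$ is at most $1/k_s$.
\end{proof}

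\subsection{Choosing the labels}

Lemma~\ref{lem:position} bounds the averaged Hessian from above in every direction. For (L2) we need a lower bound in many directions. An extra difficulty is that the weights $S_\rho$ may be small in the Gaussian tails, so curvature located there is of no use. We pass to a subspace in which a fixed share of the curvature avoids the tails.

\begin{lemma}\label{lem:gain}
There is an absolute constant $c_0>0$ with the following property. Let $N$ be a norm on $\R^k$ with $\E N(g)\ge\exp(-5)$, such that $\E[(\partial_v^2N)(g-g')]\le1/k$ for all unit vectors $v$. Then some subspace $E$ of dimension at least $c_0k$ satisfies
\[
-\E\big[N(g-g')\,\Psi(z\cdot g)\,\Psi(z\cdot g')\big]\ge\frac{c_0}k\min\{1,|z|\}^2\qquad\text{for all }z\in E.
\]
\end{lemma}

\begin{proof}
Write the Hessian of $N$ as $\mathcal H(x)\,d\lambda(x)$, where the measure $\lambda$ is the Laplacian of $N$ and $\mathcal H(x)$ is positive semidefinite with trace $1$. Let $h$ be the integral of the density of $x=g-g'$ against $\lambda$. This vector has covariance $2I$. Integration by parts and Euler's identity give
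\[
h=\tfrac12\E[x\cdot\nabla N(x)]=\tfrac12\E N(x)\ge\exp(-5)/\sqrt2.
\]

Define a new probability law for $(g,g')$, with expectation $\widetilde\E$, as follows. The sum $g+g'$ keeps its law and is independent of $x$. The law of $x$ is proportional to $\exp(-|x|^2/4)\,d\lambda(x)$. Put $y(v)=k\,v^\T\mathcal H(x)v$. For every bounded Borel function $\Theta$,
\begin{equation}\label{eq:tilt}
\E\big[(\partial_v^2N)(g-g')\,\Theta(g,g')\big]=\frac hk\,\widetilde\E\big[y(v)\,\Theta(g,g')\big].
\end{equation}
In particular, $\widetilde\E\,y(v)\le|v|^2/h$.

By homogeneity of $N$, the integral $\int\exp(-a|x|^2)\,d\lambda(x)$ is proportional to $a^{-(k-1)/2}$. Differentiating at $a=1/4$ gives $\widetilde\E|x|^2=2(k-1)$. Hence
\begin{equation}\label{eq:trace}
\widetilde\E\big[|g|^2+|g'|^2\big]\le2k.
\end{equation}

Consider $F(v)=\widetilde\E\min\{1,y(v)\}$ on the unit sphere. The function $\sqrt{y(v)}$ is a seminorm, and $t\mapsto\min\{1,t^2\}$ is $2$-Lipschitz. So $F$ is $2h^{-1/2}$-Lipschitz. For fixed $x$ and a uniform unit vector $v$, the variable $y(v)$ has mean $1$ and second moment at most $3$. Since $\min\{1,y\}\ge y-y^2/4$, the mean of $F$ is at least $1/4$. By Lemma~\ref{lem:milman}, $F\ge1/8$ on the unit sphere of a subspace $E_1$ of dimension at least $c_2k$, where $c_2>0$ is absolute.

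By \eqref{eq:trace}, the quadratic form $\widetilde\E[(v\cdot g)^2+(v\cdot g')^2]$ has trace at most $2k$ on $E_1$. It is therefore at most $4|v|^2/c_2$ on a subspace $E\subseteq E_1$ of dimension at least $c_2k/2$. Put $b=8/\sqrt{c_2}$. For a unit vector $v\in E$, the event $\mathcal G=\{|v\cdot g|\le b,\ |v\cdot g'|\le b\}$ fails with probability at most $1/16$ under the new law. Consequently
\[
\widetilde\E[y(v)\mathbf 1_{\mathcal G}]\ge F(v)-\tfrac1{16}\ge\tfrac1{16}.
\]
For $z=\rho v$, \eqref{eq:stein2}, \eqref{eq:tilt} and \eqref{eq:S} now give
\[
-\E\big[N(g-g')\Psi(z\cdot g)\Psi(z\cdot g')\big]=\frac hk\,\widetilde\E\big[y(v)S_\rho(v\cdot g)S_\rho(v\cdot g')\big]\ge\frac{hc_b^2}{16k}\min\{1,\rho\}^2.\qedhere
\]
\end{proof}

\subsection{Completing the ladder}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_0$ from Lemma~\ref{lem:gain}, and fix an integer $A\ge4/c_0$. This fixes $q$ and $M$. Put
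\[
R=320\max\{M^3,C_1M^2\}/c_0,\qquad\lambda_s=c_0/k_s.
\]
Choose $e$ by Lemma~\ref{lem:line} and the maps $B_s$ by Lemma~\ref{lem:position}. By that lemma, applied to the terms (a), the norm $N(x)=\|B_sx\|$ meets the hypotheses of Lemma~\ref{lem:gain}. Let $E_s$ be the resulting subspace. Identify it isometrically with $\R^{r_s}$, and let $\Pi_s$ be the orthogonal projection onto it. Define level $s$ by
\[
(X_s,\phi_s)=(B_sg,\ \Pi_sg),\qquad(Y_s,\psi_s)=(B_sg',\ -\Pi_sg').
\]
Condition (L1) follows from $B_s\in\cK_s$ and \eqref{eq:dims}, and (L2) is Lemma~\ref{lem:gain}.

Every pattern has the form $\Psi(z\cdot g)$ or $\Psi(z\cdot g')$, with $\min\{1,|z|\}$ at most its amplitude. So Lemma~\ref{lem:stein} applies, and Lemma~\ref{lem:position}(ii) bounds the derivatives that appear in it.

For (L3), apply \eqref{eq:stein3} to the term (a). The resulting bound is $4/k_s\le A\lambda_s$.

For (L4), apply \eqref{eq:stein3} to the term (b). With $l=\max\{s,s'\}$, the resulting bound is
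\[
\frac{20M^2}{2^lR}\cdot\frac{4\theta\theta'}{\sqrt{k_sk_{s'}}}\le\frac{2^{-l}}{4M}\sqrt{\lambda_s\lambda_{s'}}\;\theta\theta'.
\]

For (L5), let $t=t_i-\tau R$, so that $\|te+x\|=t+\varphi(x)+\Delta_t(x)$. If $G$ is linear, or convex and non-negative, then $\partial_v^2(G^2)\ge2(\partial_vG)^2$ as measures. Differentiating with respect to $g$, we obtain
\begin{align*}
\E\big(\partial_v\|te+B_sg\|\big)^2&\le2\,\E\big(\partial_v\varphi(B_sg)\big)^2+2\,\E\big(\partial_v\Delta_t(B_sg)\big)^2\\
&\le4Mb_s\,\E\,\partial_v^2F_{i,\tau}\le\frac{4Mb_s}{k_s}.
\end{align*}
By \eqref{eq:stein1}, the inequality in (L5) holds for both colors with $\kappa_s^2=16Mb_s/c_0$. Moreover, $\sum_s\kappa_s^2\le32C_1M/c_0\le R/(10M)$.

We have built an $(A,M,R)$-ladder with absolute constants $A,M,R$ and with $\lambda_1\ge c_0/d$. Proposition~\ref{prp:ladder} gives $\alpha(\cP^d)\le1/2-c/d$. This also completes the proof of Corollary~\ref{cor:L1}.
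\end{proof}

\section*{AI Disclosure Statement}

This paper, including its proofs, was produced by Claude, an AI model.

\end{document}
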